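\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hhh}{\mathtt{h}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\qqq}{\mathtt{q}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\vvv}{\mathbf{v}}
\newcommand{\www}{\mathbf{w}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\DeclareMathOperator{\udimm}{\overline{dim}_M}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\ldimh}{\underline{dim}_H}
\DeclareMathOperator{\udimp}{\overline{dim}_p}
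\DeclareMathOperator{\diml}{dim_L}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title[Dimension of triangular non-conformal attractors]{A short proof of the dimension formula for planar non-conformal attractors with triangular derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  B\'ar\'any and K\"aenm\"aki determined, for almost every parameter, the dimension of the attractor and of quasi-Bernoulli measures in transversal families of planar iterated function systems with triangular derivative matrices. We give a short self-contained proof of their theorem, including the assertions on absolute continuity and positive area. The proof uses no Ledrappier-Young formula, conditional measures, or equilibrium states. It applies to all ergodic measures and dispenses with two of the original assumptions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

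An iterated function system $(F_i)_{i=1}^N$ generates a compact set $X=\bigcup_{i=1}^NF_i(X)$, its attractor, and the contraction rates of the maps suggest a value for the dimension of $X$. When the pieces $F_i(X)$ overlap or the maps are not conformal, this value need not be correct. The transversality method, which goes back to Falconer \cite{Falconer1988} and to Pollicott and Simon \cite{PoSi}, shows that it is correct for almost every member of a suitable parametrized family.

For affine maps, this was carried out for sets by Falconer \cite{Falconer1988} and Solomyak \cite{Solomyak1998}, for ergodic measures by Jordan, Pollicott, and Simon \cite{JPS}, and for arbitrary Borel measures by Feng, Lo, and Ma \cite{FLM}. Simon, Solomyak, and Urba\'nski \cite{SSU} treated non-linear maps of the line. There the contraction rates vary with the parameter, and one works in small parameter balls on which they are nearly constant.

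For maps which are neither affine nor conformal, Feng and Simon proved the upper bounds in \cite{FS1}. In \cite{FS2}, they showed that the bounds are typically attained under a generalized transversality condition, which they checked for triangular systems with a common strong stable direction. B\'ar\'any and K\"aenm\"aki \cite{BK} took up the planar triangular systems in which the common direction is the weak one. Their transversality condition concerns non-linear projections along strong stable curves. Recently, Li, Pan, Tong, and Xu \cite{LPTX} obtained dimension formulas for individual non-linear planar systems under the strong separation condition, and Brown and Rodriguez Hertz \cite{BRH} proved the exact-dimensionality of stationary measures of non-linear systems. Neither result gives the theorem of \cite{BK}, which identifies the dimension in the presence of overlaps.

The purpose of this note is to simplify the proof of the main theorem of B\'ar\'any and K\"aenm\"aki \cite[Theorem~3.1]{BK}. Their proof, the only one we know of, combines a weak Ledrappier-Young formula with three transversality arguments: one for the dimension of the projected measures, one for the almost sure injectivity of the coding, and one for the absolute continuity of conditional measures. It also calls on the theorems of \cite{SSU} and \cite{FS1}, on equilibrium states, and on a density point argument. We replace all this by a covering argument and a single transversality estimate in the plane. The resulting statement, Theorem~\ref{thm:main}, contains \cite[Theorem~3.1]{BK}.

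Two observations make this possible. The first, Lemma~\ref{lem:key}, is that if two points of a cylinder are close, then their preimages have close non-linear projections. The preimages also have close first coordinates, and the latter do not depend on the parameter used for the transversality of the projections. By Fubini's theorem, the two assumed transversality bounds therefore multiply. This gives Lemma~\ref{lem:trans}, a variant of the transversality conditions of \cite{JPS} and \cite{FS2}. The second observation is that small parameter balls are unnecessary. For a word of length $n$, we sort the parameters by the dyadic sizes of its two contraction rates, and the resulting loss of order $n^2$ is harmless.

The remaining steps are classical, although we give them in full. The covering is that of Falconer \cite{Falconer1988}. The summation over common prefixes follows \cite{Falconer1988,JPS,FS2}, and we do it for arbitrary Borel measures as in \cite{FLM}. Deducing absolute continuity from Fatou's lemma is the method of Peres and Solomyak \cite{PeSo}, and the use of Bernoulli measures on long blocks in place of equilibrium states is a well-known device.

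\subsection{Pressure and Lyapunov dimension}

Write $Q=[0,1]^2$. We consider systems $\Phi=(F_i)_{i=1}^N$ of maps $F_i(x,y)=(f_i(x),g_i(x,y))$ such that
\begin{enumerate}[label=(G\arabic*)]
  \item\label{G1} each $F_i$ is $C^2$ on $Q$ and maps $Q$ into itself,
  \item\label{G2} for some $\tau,\gamma,\rho\in(0,1)$ and every $i$, we have
  \[
    \tau<\gamma^{-1}|f_i'(x)|<|(g_i)'_y(x,y)|<\rho \qquad\text{on } Q.
  \]
\end{enumerate}

Let $\Sigma=\{1,\ldots,N\}^\N$ with the left shift $\sigma$, let $\Sigma_n$ be the set of words of length $n$, and let $\Sigma_*=\bigcup_{n\ge0}\Sigma_n$. We write $\iii|_n$ for the prefix of $\iii$ of length $n$ and $\iii\wedge\jjj$ for the longest common prefix of $\iii$ and $\jjj$. A word $\kkk=k_1\cdots k_n$ has length $|\kkk|=n$, reversal $\overleftarrow{\kkk}=k_n\cdots k_1$, and cylinder $[\kkk]=\{\iii\in\Sigma:\iii|_n=\kkk\}$. Put $F_\kkk=F_{k_1}\circ\cdots\circ F_{k_n}=(f_\kkk,g_\kkk)$, the empty word giving the identity. The diameter of $F_\kkk(Q)$ is at most a constant times $\rho^{|\kkk|}$ (see Lemma~\ref{lem:distortion}), so the \emph{canonical projection}
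\[
  \pi(\iii)=(\pi^1(\iii),\pi^2(\iii))=\lim_{n\to\infty}F_{\iii|_n}(0,0)
\]
is well defined and satisfies $\pi(\kkk\iii)=F_\kkk(\pi(\iii))$. The \emph{attractor} is $X=\pi(\Sigma)$.

The two contraction rates of $\kkk\in\Sigma_*$ are
\[
  a_\kkk=\min_Q|(g_\kkk)'_y| \qquad\text{and}\qquad b_\kkk=\min_{[0,1]}|f_\kkk'|.
\]
The diagonal entries of triangular matrices multiply, so the chain rule gives
\begin{equation}\label{eq:rates}
  (\gamma\tau)^{|\kkk|}\le b_\kkk\le a_\kkk\le\rho^{|\kkk|},\qquad a_{\qqq\kkk}\ge a_\qqq a_\kkk,\qquad b_{\qqq\kkk}\ge b_\qqq b_\kkk
\end{equation}
for all $\qqq,\kkk\in\Sigma_*$. Define
\[
  \varphi^s(\kkk)=
  \begin{cases}
    a_\kkk^s, &\text{if } 0\le s\le1,\\
    a_\kkk b_\kkk^{s-1}, &\text{if } 1<s\le2,\\
    (a_\kkk b_\kkk)^{s/2}, &\text{if } s>2,
  \end{cases}
  \qquad\text{and}\qquad
  P(s)=\lim_{n\to\infty}\frac1n\log\sum_{\kkk\in\Sigma_n}\varphi^s(\kkk).
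\]
By \eqref{eq:rates}, the limit exists, and the \emph{pressure} $P$ is continuous and strictly decreasing with a unique root $s_0\ge0$. In \cite{BK}, the derivatives are evaluated at a point of $Q$ instead of being minimized. Lemma~\ref{lem:distortion} shows that this gives the same pressure.

Let $\mu$ be an ergodic $\sigma$-invariant Borel probability measure on $\Sigma$, or an \emph{ergodic measure} for short. Denote its entropy by $h(\mu)$ and its \emph{Lyapunov exponents} by
\[
  \chi_1(\mu)=-\int\log|(g_{i_1})'_y(\pi(\sigma\iii))|\dd\mu(\iii),\qquad
  \chi_2(\mu)=-\int\log|f_{i_1}'(\pi^1(\sigma\iii))|\dd\mu(\iii).
\]
Then $0<\chi_1(\mu)<\chi_2(\mu)$, and the \emph{Lyapunov dimension} of $\mu$ is
\[
  \diml(\mu)=\min\biggl\{2,\frac{h(\mu)}{\chi_1(\mu)},1+\frac{h(\mu)-\chi_1(\mu)}{\chi_2(\mu)}\biggr\}.
\]
The measures in \cite{BK} are invariant and \emph{quasi-Bernoulli}, meaning that $\mu([\qqq\kkk])$ and $\mu([\qqq])\mu([\kkk])$ agree up to a uniform factor $C$. Such measures are ergodic. Indeed, if $\sigma^{-1}(A)=A$, then $\mu(B\cap A)\ge C^{-1}\mu(B)\mu(A)$ for all cylinders $B$, hence for all Borel sets $B$, and we may take $B=\Sigma\setminus A$.

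\subsection{Standard tools}

Let $\nu$ be a Borel probability measure on $Q$ and let $B(z,r)$ denote the open ball. The lower and upper \emph{local dimensions} of $\nu$ at $z$ are the lower and upper limits of $\log\nu(B(z,r))/\log r$ as $r\downarrow0$. The essential infimum of the former is $\ldimh(\nu)$ and the essential supremum of the latter is $\udimp(\nu)$. If these agree, then $\nu$ is \emph{exact-dimensional} and $\dim(\nu)$ stands for their value. Besides the theorems of Birkhoff and Shannon-McMillan-Breiman, we use three textbook facts; see \cite[Proposition~2.3]{FalconerBook} for the first two and \cite[Theorem~2.12]{Mattila} for the third.
\begin{enumerate}[label=(F\arabic*)]
  \item\label{F1} If $A$ is compact and $\nu(A)=1$, then $\dimh(A)\ge\ldimh(\nu)$.
  \item\label{F2} At $\nu$-almost every point of a compact set $A$, the upper local dimension of $\nu$ is at most the upper Minkowski dimension $\udimm(A)$.
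  \item\label{F3} If $\liminf_{r\downarrow0}r^{-2}\nu(B(z,r))<\infty$ for $\nu$-almost all $z$, then $\nu\ll\LL^2$.
\end{enumerate}
Here and below, $\LL^d$ is the $d$-dimensional Lebesgue measure.

\section{Non-linear projections}\label{sec:proj}

In this section, we work with a single system $\Phi$ satisfying \ref{G1} and \ref{G2}. Let $R=[0,1]\times J$ be a compact rectangle containing $Q$, possibly $Q$ itself, such that these two conditions also hold with $R$ in place of $Q$. Let $L$ be a bound for all $|(g_i)'_x|$, $|(g_i)''_{xy}|$, and $|(g_i)''_{yy}|$ on $R$. The constants implicit in $\lesssim$, $\approx$, and $O(\,\cdot\,)$ depend only on $\tau,\gamma,\rho,L$, and $R$, unless a subscript indicates further dependence.

The level curves of $g_\kkk$ have slope $u_\kkk=-(g_\kkk)'_x/(g_\kkk)'_y$, which vanishes if $\kkk$ is empty. Applying the chain rule to $g_{i\kkk}=g_i\circ F_\kkk$ and noting that $|f_\kkk'|\le\gamma^{|\kkk|}|(g_\kkk)'_y|$, we get
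\begin{equation}\label{eq:increment}
  u_{i\kkk}-u_\kkk=-\frac{((g_i)'_x\circ F_\kkk)\,f_\kkk'}{(g_{i\kkk})'_y}
  \qquad\text{and}\qquad
  |u_{i\kkk}-u_\kkk|\le\frac{L}{\tau}\gamma^{|\kkk|}.
\end{equation}
Hence, for each $\hhh\in\Sigma$, the limit $u_\hhh=\lim_{n\to\infty}u_{\overleftarrow{\hhh|_n}}$ exists and, with $M=L/(\tau(1-\gamma))$,
\begin{equation}\label{eq:slope}
  |u_\kkk|\le M \qquad\text{and}\qquad |u_\hhh-u_{\overleftarrow{\hhh|_n}}|\le M\gamma^n
\end{equation}
on $R$ for all $\kkk\in\Sigma_*$ and $n\ge0$. Written as the sum of the increments \eqref{eq:increment}, the function $u_\hhh$ is exactly the series that defines the strong stable slope in \cite[(2.1)]{BK}.

The following lemma is the usual bounded distortion property; compare \cite{Barany2009}.

\begin{lemma}\label{lem:distortion}
  For every $\kkk\in\Sigma_*$, we have $\|DF_\kkk\|\approx|(g_\kkk)'_y|\approx a_\kkk$ on $R$ and $|f_\kkk'|\approx_\Phi b_\kkk$ on $[0,1]$.
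\end{lemma}

\begin{proof}
  By \eqref{eq:slope} and \ref{G2}, $|(g_\kkk)'_x|\le M|(g_\kkk)'_y|$ and $|f_\kkk'|\le|(g_\kkk)'_y|$. Thus $\|DF_\kkk\|\approx|(g_\kkk)'_y|\le\rho^{|\kkk|}$, and $F_\kkk(R)$ has diameter $O(\rho^{|\kkk|})$. Each $\log|(g_i)'_y|$ is $2L/\tau$-Lipschitz. Therefore, for $\kkk\in\Sigma_n$, the $j$th term of
  \[
    \log|(g_\kkk)'_y|=\sum_{j=1}^n\log|(g_{k_j})'_y\circ F_{k_{j+1}\cdots k_n}|
  \]
  oscillates by $O(\rho^{n-j})$ on $R$, and the sum oscillates by $O(1)$. The same argument applies to $f_\kkk'$, as each $\log|f_i'|$ is Lipschitz with a constant depending on $\Phi$.
\end{proof}

Given $\hhh,\iii\in\Sigma$, the \emph{strong stable leaf} through $\pi(\iii)$ is the graph of the solution $y$ on $[0,1]$ of
\[
  y'(x)=u_\hhh(x,y(x)),\qquad y(\pi^1(\iii))=\pi^2(\iii),
\]
and the \emph{non-linear projection} of \cite{BK} is $\proj_\hhh(\iii)=y(0)$.

This definition presupposes that the maps and the bounds on their derivatives are available along the leaves, which is left implicit in \cite{BK}. We make it explicit: \emph{the leaves through the points of $X$ are understood to lie in $R$.} This covers both readings of the definition. If the leaves stay in the unit square, take $R=Q$. If the maps are extended, with their bounds, to the strip $[0,1]\times\R$, take $J=[-M,1+M]$. Then $R$ contains the leaves since $|u_\hhh|\le M$, and $F_i(R)\subseteq R$ since $F_i(Q)\subseteq Q$ and $|(g_i)'_y|<1$.

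The next lemma is all that we need to know about the projections.

\begin{lemma}\label{lem:key}
  If $\kkk\in\Sigma_*$ and $\hhh=\overleftarrow{\kkk}111\cdots$, then
  \[
    a_\kkk|\proj_\hhh(\iii)-\proj_\hhh(\jjj)|+b_\kkk|\pi^1(\iii)-\pi^1(\jjj)|\lesssim|\pi(\kkk\iii)-\pi(\kkk\jjj)|
  \]
  for all $\iii,\jjj\in\Sigma$.
\end{lemma}

\begin{proof}
  The bound for the second term is the mean value theorem for $f_\kkk$. For the first, fix $n\in\N$ and let $\qqq=1^n\kkk$, where $1^n$ is the word of $n$ ones. Since $\overleftarrow{\qqq}$ is a prefix of $\hhh$, the function $g_\qqq$ is almost constant on the leaves of $\hhh$. Indeed, along such a leaf, \eqref{eq:slope} and Lemma~\ref{lem:distortion} give
  \[
    \Bigl|\frac{\mathrm{d}}{\mathrm{d}x}g_\qqq(x,y(x))\Bigr|=|(g_\qqq)'_x+(g_\qqq)'_yu_\hhh|=|(g_\qqq)'_y|\,|u_\hhh-u_\qqq|\lesssim a_\qqq\gamma^n.
  \]
  Using the mean value theorem on $\{0\}\times J$ and then following the two leaves to $\pi(\iii)$ and $\pi(\jjj)$, we get
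  \begin{equation}\label{eq:level}
  \begin{split}
    a_\qqq|\proj_\hhh(\iii)-\proj_\hhh(\jjj)|&\approx|g_\qqq(0,\proj_\hhh(\iii))-g_\qqq(0,\proj_\hhh(\jjj))|\\
    &=|g_\qqq(\pi(\iii))-g_\qqq(\pi(\jjj))|+O(a_\qqq\gamma^n).
  \end{split}
  \end{equation}
  On the other hand, $g_\qqq=g_{1^n}\circ F_\kkk$, so Lemma~\ref{lem:distortion} and \eqref{eq:rates} show that
  \[
    |g_\qqq(\pi(\iii))-g_\qqq(\pi(\jjj))|\lesssim a_{1^n}|\pi(\kkk\iii)-\pi(\kkk\jjj)|\le\frac{a_\qqq}{a_\kkk}|\pi(\kkk\iii)-\pi(\kkk\jjj)|.
  \]
  Insert this in \eqref{eq:level}, divide by $a_\qqq$, and let $n\to\infty$.
\end{proof}

Note that \eqref{eq:level} holds for every $\hhh\in\Sigma$ with $\qqq=\overleftarrow{\hhh|_n}$. So, up to uniform constants, the distance between two projections is determined by the restrictions of the maps to $Q$. In particular, if the maps have to be extended, the condition \ref{H4} below does not depend on the extension.

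\section{Main theorem}

Let $V\subset\R^d$ and $W\subset\R^m$ be open and bounded. To each $\ttt=(\vvv,\www)\in V\times W$ we attach a system $\Phi^\ttt$ of maps $F_i^\ttt(x,y)=(f_i^\vvv(x),g_i^\www(x,y))$ as in Section~\ref{sec:proj}, with a common rectangle $R$. The parameter is added to the notation of the associated objects. Since the maps are triangular, $\pi^1_\vvv$ and $b_\kkk(\vvv)$ do not depend on $\www$. We assume that
\begin{enumerate}[label=(H\arabic*)]
  \item\label{H1} the bound $L$ for $|(g_i^\www)'_x|$, $|(g_i^\www)''_{xy}|$, and $|(g_i^\www)''_{yy}|$ is independent of $\www$,
  \item\label{H2} the constants $\tau,\gamma,\rho$ in \ref{G2} are independent of $\ttt$,
  \item\label{H3} $\ttt\mapsto F_i^\ttt(z)$ is continuous for every $z\in Q$ and every $i$,
  \item\label{H4} each $\vvv\in V$ admits a constant $C(\vvv)<\infty$ with
  \[
    \LL^m(\{\www\in W:|\proj_\hhh^{\vvv,\www}(\iii)-\proj_\hhh^{\vvv,\www}(\jjj)|<r\})\le C(\vvv)r
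  \]
  whenever $r>0$, $\hhh,\iii,\jjj\in\Sigma$, and $i_1\ne j_1$,
  \item\label{H5} there is a constant $C_0<\infty$ with
  \[
    \LL^d(\{\vvv\in V:|\pi^1_\vvv(\iii)-\pi^1_\vvv(\jjj)|<r\})\le C_0r
  \]
  whenever $r>0$, $\iii,\jjj\in\Sigma$, and $i_1\ne j_1$.
\end{enumerate}
These are the conditions (T1), (T2), (T3), (T5), and (T7) of \cite{BK}, to which we refer for examples. The conditions (T4) and (T6) there, which compare the derivatives of the iterates at nearby parameters, are not needed.

\begin{theorem}\label{thm:main}
  Let the family $\Phi^\ttt$ satisfy \ref{H1}--\ref{H5} and let $\mu$ be an ergodic measure on $\Sigma$. Then, for $\LL^{d+m}$-almost every $\ttt\in V\times W$,
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item $(\pi_\ttt)_*\mu$ is exact-dimensional and $\dim((\pi_\ttt)_*\mu)=\diml(\mu,\ttt)$,
    \item $(\pi_\ttt)_*\mu\ll\LL^2$ if $h(\mu)>\chi_1(\mu,\ttt)+\chi_2(\mu,\vvv)$,
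    \item $\dimh(X_\ttt)=\udimm(X_\ttt)=\min\{2,s_0(\ttt)\}$,
    \item $\LL^2(X_\ttt)>0$ if $s_0(\ttt)>2$.
  \end{enumerate}
\end{theorem}

\subsection{Components of the proof}

The theorem rests on two propositions. The first gives the upper bounds and holds for each individual system. The second gives all the remaining claims, and the measure in it need not be invariant.

\begin{proposition}\label{prop:upper}
  Let $\Phi$ satisfy \ref{G1} and \ref{G2}, and let $0<s\le2$. If $E\subseteq\Sigma$ and
  \[
    \sum_{\kkk\in\Sigma_*:\,[\kkk]\cap E\ne\emptyset}\varphi^s(\kkk)<\infty,
  \]
  then $\udimm(\pi(E))\le s$.
\end{proposition}

\begin{proposition}\label{prop:lower}
  Let the family $\Phi^\ttt$ satisfy \ref{H1}--\ref{H5}, let $\nu$ be a Borel probability measure on $\Sigma$, and let $0<s\le2$. Then $\LL^{d+m}$-almost every $\ttt\in V\times W$ has the following property: if
  \begin{equation}\label{eq:decay}
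    \limsup_{n\to\infty}\frac1n\log\frac{\nu([\iii|_n])}{\varphi_\ttt^s(\iii|_n)}<0
  \end{equation}
  for $\nu$-almost all $\iii$, then $\ldimh((\pi_\ttt)_*\nu)\ge s$ and, in the case $s=2$, also $(\pi_\ttt)_*\nu\ll\LL^2$.
\end{proposition}

We deduce the theorem now and prove the propositions in Section~\ref{sec:proofs}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  A probability vector $(p_\kkk)_{\kkk\in\Sigma_\ell}$ defines a product measure on $\Sigma=(\Sigma_\ell)^\N$. Let $\BB$ be the countable set of all such measures with $\ell\in\N$ and rational weights. Almost every $\ttt$ has the property of Proposition~\ref{prop:lower} simultaneously for all $\nu\in\BB\cup\{\mu\}$ and all rational $s\in(0,2]$. We fix such a $\ttt$ and drop it from the notation. Throughout, $s\in(0,2]$ is rational.

  We begin with the measure. By Lemma~\ref{lem:distortion} and the chain rule, $\log a_{\iii|_n}$ and $\log b_{\iii|_n}$ differ by bounded amounts from the Birkhoff sums of the integrands in the definitions of $\chi_1(\mu)$ and $\chi_2(\mu)$. As $\chi_1(\mu)<\chi_2(\mu)$, the theorems of Birkhoff and Shannon-McMillan-Breiman give
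  \begin{equation}\label{eq:limit}
    \lim_{n\to\infty}\frac1n\log\frac{\mu([\iii|_n])}{\varphi^s(\iii|_n)}=\max\{s\chi_1(\mu),\,\chi_1(\mu)+(s-1)\chi_2(\mu)\}-h(\mu)
  \end{equation}
  for $\mu$-almost all $\iii$. The limit is negative if $s<\diml(\mu)$, so Proposition~\ref{prop:lower} yields $\ldimh(\pi_*\mu)\ge\diml(\mu)$. Under the assumption of (ii), it is negative for $s=2$, which proves (ii). If $s>\diml(\mu)$, then the limit \eqref{eq:limit} is positive, so the compact sets
  \[
    E_K=\{\iii\in\Sigma:\varphi^s(\iii|_n)\le K(n+1)^{-2}\mu([\iii|_n])\text{ for all }n\ge0\},\qquad K\in\N,
  \]
  cover $\mu$-almost all of $\Sigma$. For $E=E_K$, the sum in Proposition~\ref{prop:upper} is at most $K\sum_{n\ge0}(n+1)^{-2}$. Hence $\udimm(\pi(E_K))\le s$ for every $K$, and $\udimp(\pi_*\mu)\le s$ by \ref{F2}. Since \ref{F2} also gives $\udimp(\pi_*\mu)\le2$, we obtain $\udimp(\pi_*\mu)\le\diml(\mu)$, and (i) follows.

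  We turn to the attractor. If $s>s_0$, then $P(s)<0$ and Proposition~\ref{prop:upper} applies to $E=\Sigma$. Thus $\dimh(X)\le\udimm(X)\le\min\{2,s_0\}$. If $s<s_0$, then $P(s)>0$, so $\sum_{\kkk\in\Sigma_\ell}\varphi^s(\kkk)>2$ for some $\ell$. Choose a rational probability vector with $0<p_\kkk<\varphi^s(\kkk)/2$ for all $\kkk\in\Sigma_\ell$, and let $\nu\in\BB$ be its product measure. For all $\iii$ and $n$, writing $k=\lfloor n/\ell\rfloor$, we get from \eqref{eq:rates} that
  \[
    \nu([\iii|_n])\le\nu([\iii|_{k\ell}])\le2^{-k}\varphi^s(\iii|_{k\ell})\le2^{-k}(\gamma\tau)^{-2\ell}\varphi^s(\iii|_n).
  \]
  So \eqref{eq:decay} holds, and $\dimh(X)\ge\ldimh(\pi_*\nu)\ge s$ by \ref{F1} and Proposition~\ref{prop:lower}. This proves (iii). If $s_0>2$, we may take $s=2$. Then $X$ carries the absolutely continuous probability measure $\pi_*\nu$, which proves (iv).
\end{proof}

\section{Proofs of the propositions}\label{sec:proofs}

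The upper bound comes from cutting each cylinder into squares.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
  Put $c_\kkk=a_\kkk$ if $s\le1$ and $c_\kkk=b_\kkk$ if $s>1$, so that $b_\kkk\le c_\kkk\le a_\kkk$ and $\varphi^s(\kkk)=a_\kkk c_\kkk^{s-1}$. By Lemma~\ref{lem:distortion}, the set $\pi([\kkk])\subseteq F_\kkk(Q)$ lies in a rectangle of width $O_\Phi(b_\kkk)$ and height $O(a_\kkk)$. It is therefore covered by $O_\Phi(a_\kkk/c_\kkk)=O_\Phi(\varphi^s(\kkk)c_\kkk^{-s})$ squares of side $c_\kkk$.

  Let $0<r<1$. By \eqref{eq:rates}, the shortest prefix $\kkk$ of $\iii\in E$ with $c_\kkk\le r$ satisfies $c_\kkk\ge\gamma\tau r$. Using these prefixes, we cover $\pi(E)$ by
  \[
    O_\Phi\biggl(r^{-s}\sum_{\kkk\in\Sigma_*:\,[\kkk]\cap E\ne\emptyset}\varphi^s(\kkk)\biggr)
  \]
  squares of side $r$. The sum is finite and independent of $r$, so the claim follows.
\end{proof}

From now on, we assume \ref{H1}--\ref{H5}. By \ref{H1} and \ref{H2}, the constants without a subscript in Section~\ref{sec:proj} are independent of $\ttt$. In particular, the maps $F_\kkk^\ttt$ are uniformly Lipschitz, so \ref{H3} implies that $(\ttt,z)\mapsto F_\kkk^\ttt(z)$ is continuous on $V\times W\times Q$. The uniform limit $(\ttt,\iii)\mapsto\pi_\ttt(\iii)$ is then continuous as well. The rates $a_\kkk(\ttt)$ and $b_\kkk(\vvv)$ are infima of absolute values of difference quotients, hence upper semicontinuous and Borel.

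The function $C(\,\cdot\,)$ in \ref{H4} is not assumed to be bounded or measurable. For $K\in\N$, we therefore let $V_K\subseteq V$ be a Borel set of least measure containing $\{\vvv:C(\vvv)\le K\}$. By minimality, a bound for a Borel function that holds whenever $C(\vvv)\le K$ holds almost everywhere on $V_K$. The constants in $\lesssim_K$ may depend on $K$ and on the family.

\begin{lemma}\label{lem:trans}
  Let $\iii,\jjj\in\Sigma$ be distinct, $\kkk=\iii\wedge\jjj$, and $n=|\kkk|$. Then
  \[
    \LL^{d+m}(\{\ttt\in V_K\times W:|\pi_\ttt(\iii)-\pi_\ttt(\jjj)|<r\text{ and }\varphi^s_\ttt(\kkk)\ge\eta\})\lesssim_K(n+1)^2\,\frac{r^s}{\eta}
  \]
  for all $r,\eta>0$ and $0<s\le2$.
\end{lemma}

\begin{proof}
  For $a,b\in\{1,\frac12,\frac14,\ldots\}$, let $A_{a,b}$ be the Borel set of all $\ttt=(\vvv,\www)\in V\times W$ with
  \[
    |\pi_\ttt(\iii)-\pi_\ttt(\jjj)|<r,\qquad\varphi_\ttt^s(\kkk)\ge\eta,\qquad\frac a2<a_\kkk(\ttt)\le a,\qquad\frac b2<b_\kkk(\vvv)\le b.
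  \]
  These sets cover the set in the statement and, by \eqref{eq:rates}, only $O((n+1)^2)$ of them are non-empty. Fix a non-empty one. Then $a^\alpha b^\beta\ge\eta$, where $\alpha=\min\{s,1\}$ and $\beta=s-\alpha$ lie in $[0,1]$. With $\hhh=\overleftarrow{\kkk}111\cdots$, Lemma~\ref{lem:key} shows that every $(\vvv,\www)\in A_{a,b}$ satisfies
  \[
    |\proj_\hhh^{\vvv,\www}(\sigma^n\iii)-\proj_\hhh^{\vvv,\www}(\sigma^n\jjj)|\lesssim\frac ra
    \qquad\text{and}\qquad
    |\pi^1_\vvv(\sigma^n\iii)-\pi^1_\vvv(\sigma^n\jjj)|\lesssim\frac rb.
  \]
  The words $\sigma^n\iii$ and $\sigma^n\jjj$ begin with different symbols, and $V$ and $W$ are bounded. By the first inequality and \ref{H4}, the section $\{\www:(\vvv,\www)\in A_{a,b}\}$ has measure $\lesssim_K\min\{1,r/a\}$ whenever $C(\vvv)\le K$, and so for almost all $\vvv\in V_K$. The second inequality does not involve $\www$. Hence, by \ref{H5}, the section is empty for all $\vvv$ outside a set of measure $\lesssim_K\min\{1,r/b\}$. Fubini's theorem now gives
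  \[
    \LL^{d+m}(A_{a,b}\cap(V_K\times W))\lesssim_K\min\Bigl\{1,\frac ra\Bigr\}\min\Bigl\{1,\frac rb\Bigr\}\le\Bigl(\frac ra\Bigr)^\alpha\Bigl(\frac rb\Bigr)^\beta\le\frac{r^s}{\eta}.
  \]
  Summing over $(a,b)$ finishes the proof.
\end{proof}

It remains to integrate this estimate over pairs of words.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
  Write
  \[
    \Theta_r(\ttt,\iii)=r^{-s}(\pi_\ttt)_*\nu(B(\pi_\ttt(\iii),r))=r^{-s}\nu(\{\jjj\in\Sigma:|\pi_\ttt(\iii)-\pi_\ttt(\jjj)|<r\})
  \]
  and, for $K\in\N$, consider the Borel set
  \[
    G_K=\{(\ttt,\iii)\in(V_K\times W)\times\Sigma:0<(n+1)^4\nu([\iii|_n])\le K\varphi_\ttt^s(\iii|_n)\text{ for all }n\ge0\}.
  \]
  Fix $\iii$ such that the section $G_K^\iii=\{\ttt:(\ttt,\iii)\in G_K\}$ is non-empty. Then $\nu(\{\iii\})=0$, since $\varphi^s_\ttt\le1$. We split the words $\jjj\ne\iii$ according to $n=|\iii\wedge\jjj|$ and apply Lemma~\ref{lem:trans} with $\eta=(n+1)^4\nu([\iii|_n])/K$. This gives
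  \begin{align*}
    \int_{G_K^\iii}\Theta_r(\ttt,\iii)\dd\ttt
    &=r^{-s}\sum_{n=0}^\infty\int_{\{\jjj:\,|\iii\wedge\jjj|=n\}}\LL^{d+m}(\{\ttt\in G_K^\iii:|\pi_\ttt(\iii)-\pi_\ttt(\jjj)|<r\})\dd\nu(\jjj)\\
    &\lesssim_K\sum_{n=0}^\infty\nu([\iii|_n])\frac{(n+1)^2}{(n+1)^4\nu([\iii|_n])}=\sum_{n=0}^\infty\frac1{(n+1)^2}.
  \end{align*}
  Integrating in $\iii$, we see that $\int_{G_K}\Theta_r\dd(\LL^{d+m}\times\nu)\lesssim_K1$ for all $r>0$. By monotone convergence and Fatou's lemma, respectively,
  \begin{equation}\label{eq:finite}
    \sum_{k=1}^\infty k^{-2}\Theta_{2^{-k}}(\ttt,\iii)<\infty
    \qquad\text{and}\qquad
    \liminf_{k\to\infty}\Theta_{2^{-k}}(\ttt,\iii)<\infty
  \end{equation}
  almost everywhere on each $G_K$. Hence, for almost every $\ttt$, \eqref{eq:finite} holds for $\nu$-almost all $\iii$ with $(\ttt,\iii)\in\bigcup_KG_K$.

  Fix such a $\ttt=(\vvv,\www)$ and suppose that \eqref{eq:decay} holds $\nu$-almost everywhere. We have $\vvv\in V_K$ for all $K\ge C(\vvv)$, and $\nu$-almost every $\iii$ satisfies $\nu([\iii|_n])>0$ for all $n$. So, for $\nu$-almost every $\iii$, the pair $(\ttt,\iii)$ lies in $G_K$ for large $K$ and satisfies \eqref{eq:finite}. The first part of \eqref{eq:finite} implies
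  \[
    (\pi_\ttt)_*\nu(B(\pi_\ttt(\iii),2^{-k}))\le k^22^{-ks}
  \]
  for all large $k$, whence $\ldimh((\pi_\ttt)_*\nu)\ge s$. If $s=2$, then the second part and \ref{F3} give $(\pi_\ttt)_*\nu\ll\LL^2$.
\end{proof}

\end{document}
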